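\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defin}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\jU}{\langle U\rangle}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\grad}{grad}

\title{Two-scale system with mass and radiation:\\ the Scri corner of Spi/Ti and its optimal H\"older regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

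\begin{document}
\maketitle

\begin{abstract}
The compactified Spi/Ti system of Bekaert, Grigoriev and Markov realises the extended spatial or temporal infinity of a Ricci-flat spacetime as a boundary face of an ambient space, and its null infinity as the corner. So far the corner has been constructed only for special metrics with vanishing mass aspect. We construct it for spacetimes with mass and gravitational radiation, including Kerr and the small-data vacuum spacetimes of Hintz and Vasy. If the metric approaches the flat one at the rate $r^{-\kappa}$, $0<\kappa<1$, with better decay of certain components along outgoing rays, then the two-scale metric is non-degenerate and of class $C^{0,\kappa}$ up to the corner. For Kerr every $\kappa<1$ is allowed, and this is optimal: a non-zero electric Weyl tensor at infinity excludes a Lipschitz extension in any coordinates. The same tensor is the coefficient of a logarithmic divergence of the ambient connection, whose finite part makes Spi/Ti strongly Carrollian.
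\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

An ambient construction turns an asymptotic region of spacetime into a submanifold of a larger space, where it can be studied by local geometry. The model is the Fefferman--Graham metric \cite{FG}. An asymptotically flat spacetime has several such regions: null infinity (Scri), and the Carrollian line bundles Spi and Ti over the hyperboloids at spatial and temporal infinity \cite{AH,FHPS,BCH}. Bekaert, Grigoriev and Markov \cite{BGM} recently found a system that contains Scri together with either Spi or Ti.

\begin{defin}[\cite{BGM}]
The compactified Spi system ($\epsilon=1$) or Ti system ($\epsilon=-1$) consists of a conformal metric $G$ in dimension $d+2$ and two weight-one densities $\Omega_1,\Omega_2\geq0$ subject to
\begin{align}\label{system}
\begin{aligned}
&\nabla_A\nabla_B\Omega_i+P_{AB}\Omega_i+G_{AB}\rho_i=0\,,\\
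&\Omega_i\rho_j+\Omega_j\rho_i+G^{AB}\partial_A\Omega_i\,\partial_B\Omega_j=\lambda_{ij}\,,
\end{aligned}
\qquad \lambda=\begin{pmatrix}\epsilon&0\\0&0\end{pmatrix}.
\end{align}
Here $P_{AB}$ is the Schouten tensor, $\rho_i$ are auxiliary fields, and $\Omega_i$ are boundary defining functions of a manifold with corners.
\end{defin}

We call $\cN=\{\Omega_2=0,\ \Omega_1>0\}$ the \emph{face} and $\cC=\{\Omega_1=\Omega_2=0\}$ the \emph{corner}. Every Ricci-flat metric $\gamma$ in dimension $d+1$ gives a solution on $\Omega_2>0$. When this solution extends to $\Omega_2=0$, the face is interpreted in \cite{BGM} as Spi or Ti of $\gamma$, and the corner as its Scri.

The extension is known only under strong restrictions. At the corner it was obtained for metrics of a special form with vanishing mass aspect \cite[Proposition 4.8]{BGM}. With a mass aspect, a continuous extension was obtained at the face only \cite[Proposition 4.5]{BGM}. Two questions were left open there: whether the corner exists for physically relevant metrics, and whether the face is then still strongly Carrollian. Smooth solutions cannot settle them, because they have neither mass nor radiation (see Section~\ref{sec:obstructions}).

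In this work we answer both questions affirmatively. The main result is Proposition~\ref{prop:main}. It constructs a H\"older continuous extension to the face and the corner, assuming only the decay conditions of Definition~\ref{def:adm}. No asymptotic expansion, peeling property or parity condition is needed. The results are compared with those of \cite{BGM} in Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{p{3.1cm}|p{4.1cm}|p{6.1cm}}
\hline
 & Reference \cite{BGM} & This work\\
\hline
Corner as Scri & special metrics with zero mass aspect & mass and radiation allowed (Propositions \ref{prop:main}, \ref{prop:corner})\\
\hline
Regularity with mass & $C^0$, at the face only & $C^{0,\kappa}$ at the face and the corner; any $\kappa<1$ for Kerr (Proposition \ref{prop:main})\\
\hline
Obstruction from mass & smooth solutions have zero mass aspect & no Lipschitz extension in any coordinates (Proposition \ref{prop:nolip})\\
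\hline
Carrollian connection & smooth solutions & mass allowed, after one logarithmic subtraction (Proposition \ref{prop:connection})\\
\hline
\end{tabular}
\caption{Extension of the Spi/Ti ambient solution to $\Omega_2=0$.}\label{tab}
\end{table}

The method is to treat $\Omega_1$ as the mass of a test particle and $1/\Omega_2$ as the affine parameter of its trajectory. Timelike or spacelike geodesics of $\gamma$ then end on the face, and null geodesics end on the corner. The difficulty is uniformity in the massless limit. A geodesic of arbitrarily small non-zero mass sweeps a whole half-line of retarded times, so the geometry near one point of the corner depends on the radiation over that half-line. We control it with the weight $\Omega_1^2+\Omega_2$.

The closest other work is projective. The ambient description of Borthwick and Herfray \cite{BH1,BH2} assumes projective compactness, which excludes mass, and sets aside the singularity that radiation is expected to produce. \v Cap and Gover \cite{CG} allow a mass aspect, but compactify the spacetime itself, with null infinity reduced to a sphere. Borthwick, Chantreau and Herfray \cite{BCH} define Spi/Ti and a Carrollian connection in the presence of mass intrinsically, without an ambient metric. As for the tools, our coordinates are an ambient version of those of Newman and Unti \cite{NU}. Our weight corresponds to the defining function of null infinity used by Hintz and Vasy \cite{HV}. The geodesic flow at fixed mass on radiative spacetimes is studied in \cite{MV}. The idea of excluding Lipschitz extensions through holonomy and integrated curvature is due to Sbierski \cite{S1,S2}.

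As in \cite{BGM}, we work in a neighbourhood of the corner. We restrict attention to Lorentzian $\gamma$ asymptotic to the Minkowski metric, and we do not study uniqueness of the extension.

Section~\ref{sec:adm} introduces the class of spacetimes. Section~\ref{sec:construction} constructs the extension. Section~\ref{sec:boundary} identifies the face and the corner and defines the Carrollian connection. Section~\ref{sec:obstructions} treats the obstructions to higher regularity. Two lemmas on geodesics are proved in Appendix~\ref{app}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Admissible spacetimes}\label{sec:adm}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Fall-off conditions}

Let $d\geq3$. We write the Minkowski metric in retarded coordinates,
\begin{align}
\eta=dU^2+2\,dU dr-r^2q_{\alpha\beta}\,d\theta^\alpha d\theta^\beta\,,
\end{align}
where $q$ is the round metric on $S^{d-1}\subset\mathbb R^d$. The Cartesian coordinates are $X=(U+r,\,r\theta)$. For constants $r_0>0$, $U_0\in\mathbb R$ and $0<c<1$, set
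\begin{align}
\cU_\epsilon=\{\,r>r_0\,,\quad |U|<cr\,,\quad \epsilon U<U_0\,\}\,.
\end{align}
This region borders on a half of future null infinity and on the adjacent part of spatial ($\epsilon=1$) or temporal ($\epsilon=-1$) infinity.

Let $\jU=(1+U^2)^{1/2}$. We denote by $\cS$ the algebra of bounded smooth functions on $\cU_\epsilon$ that stay bounded under any number of applications of $\jU\partial_U$, $r\partial_r$ and smooth vector fields on the sphere. Components of spacetime tensors with indices $U,r,\alpha$ refer to the frame $(\partial_U,\partial_r,r^{-1}\partial_\alpha)$ and its dual, in a fixed finite atlas of the sphere.

\begin{defi}\label{def:adm}
Let $0<\kappa<1$. A Ricci-flat Lorentzian metric $\gamma=\eta+k$ on $\cU_\epsilon$ is admissible of order $\kappa$ if all components of $k$ belong to $r^{-\kappa}\cS$ and
\begin{align}\label{good}
k_{rr}\,,\ k_{r\alpha}\ \in\ \jU\, r^{-1-\kappa}\cS\,.
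\end{align}
\end{defi}

In Bondi and Newman--Unti gauges $k_{rr}=k_{r\alpha}=0$, so \eqref{good} is automatic.

The existence of the extension needs nothing more. For the connection and for optimality we also use the familiar $r^{-3}$ term of the curvature \cite{AH,BS}. Our convention for the curvature of a metric $g$ is $\Rm_{ABCD}=g([\nabla_C,\nabla_D]\partial_B,\partial_A)$.

\begin{defi}\label{def:coulomb}
An admissible metric has Coulombic curvature if, in the coordinates $X$ and on closed subcones of $\{0<-\epsilon U<cr\}$,
\begin{align}
\Rm[\gamma]=\mathcal R(X)+O(r^{-3-\nu})\,,\qquad \nu>0\,,
\end{align}
where $\mathcal R$ is smooth and homogeneous of degree $-3$, and the remainder estimate is preserved by the vector fields $r\,\partial/\partial X$. The electric tensor is
\begin{align}
\cE_X(\,\cdot\,,\,\cdot\,)=\mathcal R_X(X,\,\cdot\,,X,\,\cdot\,)\,,
\end{align}
defined on the corresponding part of the hyperboloid $\cH_\epsilon=\{\eta(X,X)=-\epsilon\}$.
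\end{defi}

We write $h_\epsilon$ for the metric induced by $\eta$ on $\cH_\epsilon$. It is the de Sitter metric for $\epsilon=1$ and, up to sign, the hyperbolic metric for $\epsilon=-1$.

\subsection{Examples with mass and radiation}

\begin{example}\label{ex:kerr}
The Kerr metric in outgoing Kerr--Schild form is $\eta-f\,l\otimes l$. Here $f$ and the components of $l$ are smooth functions of $(1/r,\theta)$, with $f=2m/r+O(r^{-2})$ and $l=dU+O(r^{-1})$. Thus $k\in r^{-1}\cS$ and $k_{rr},k_{r\alpha}\in r^{-3}\cS$. The metric is admissible of every order $\kappa<1$, for both signs of $\epsilon$.

Its curvature is Coulombic, and $\mathcal R$ is the leading Schwarzschild curvature. A point $X\in\cH_\epsilon$, viewed as a vector, lies in the plane spanned by $\partial_U$ and $\partial_r$, whose sectional curvature has modulus $2|m|/r^3$. Hence $\cE$ vanishes nowhere if $m\neq0$.
\end{example}

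\begin{example}\label{ex:HV}
Consider smooth vacuum initial data on $\mathbb R^3$ that are small and equal to Schwarzschild data of mass $m$ up to terms of order $r^{-1-b_0}$, $b_0>0$, in the weighted norms of \cite[Theorem 1.1]{HV}. That theorem, in the detailed form given in Sections 1 and 6 of \cite{HV}, describes their development up to spatial, null and temporal infinity. See also \cite{Lindblad,Hintz}.

In our notation, and after Sobolev embedding, it gives the following. On $|U|<cr$, with $c$ small and $r$ large,
\begin{align}
\gamma=\eta-\frac{2m}{r}\,dU^2+\frac{\psi}{r}\,,\qquad \psi\in r^{\varepsilon}\cS\,,\qquad
\psi_{rr},\psi_{r\alpha}\in r^{\varepsilon}\big(\jU/r\big)^{b}\cS\,,
\end{align}
for all $\varepsilon>0$ and $0<b<\min(b_0,1)$. On closed cones of spacelike directions one has moreover $\psi\in r^{-b_0}\cS$.

These spacetimes, which in general radiate, are therefore admissible of every order $\kappa<\min(b_0,1)$, for both signs of $\epsilon$. For $\epsilon=1$ their curvature is Coulombic, with the same $\cE$ as in Example~\ref{ex:kerr}.
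\end{example}

%%%%%%%%%%%%%%%%%%%%%%
\section{Compactification of the ambient space}\label{sec:construction}
%%%%%%%%%%%%%%%%%%%%%%

From now on $\gamma$ is admissible of order $\kappa$, and $I$ is a compact interval on which $\epsilon t<U_0$.

\subsection{\texorpdfstring{$\Omega_2>0$}{Omega2>0} domain}

We start from the dual picture of \cite[Section 4.3]{BGM}. The product metric
\begin{align}
\bar G=\epsilon\,dw^2+\gamma
\end{align}
is Ricci-flat, and $dw$ is parallel with squared norm $\epsilon$. Hence $(G,\Omega_1,\Omega_2)=(\bar G,w,1)$ solves \eqref{system}, and so does each of its Weyl rescalings. On $\Omega_1>0$ the Weyl-invariant objects are the Einstein metric $\tilde G=\Omega_1^{-2}G=w^{-2}\bar G$, the level function $u=\Omega_2/\Omega_1=1/w$, and the canonical vector field
\begin{align}
V=\Omega_1\grad_G\Omega_2-\Omega_2\grad_G\Omega_1=\grad_{\tilde G}u=-\epsilon\,\partial_w\,.
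\end{align}
They satisfy \cite[Section 4.1]{BGM}
\begin{align}\label{ambient}
\tilde\nabla_A\tilde\nabla_Bu=\epsilon u\,\tilde G_{AB}\,,\qquad V(u)=\epsilon u^2\,.
\end{align}
The task is to choose the Weyl factor and the coordinates.

Let $R_0$ be large and put $\delta=R_0^{-\kappa/2}$. For $(\tau,t,\sigma)\in[0,\delta]\times I\times S^{d-1}$, let $R\mapsto Y(R;\tau,t,\sigma)$ be the affinely parametrised geodesic of $\gamma$ defined as follows. Write its momentum as
\begin{align}
p=\gamma(\dot Y,\cdot)=E\,dU+p_r\,dr+j_\alpha\,d\theta^\alpha\,,
\end{align}
where a dot denotes $\partial_R$. At $R=R_0$ impose
\begin{align}\label{data}
U=t-\tfrac{\epsilon}{2}\tau R_0\,,\qquad r=R_0\,,\qquad\theta=\sigma\,,\qquad E=1\,,\qquad j=0\,,
\end{align}
and take for $p_r$ the small root of the mass-shell condition $\gamma^{-1}(p,p)=-\epsilon\tau$.

The ambient coordinates are $x=\Omega_2$ and $y^a=(\mu,t,\sigma)$ with $\mu=\Omega_1$, where
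\begin{align}\label{Phi}
\tau=\mu^2\,,\qquad R=1/x\,,\qquad \Phi(x,y)=(Y,\ w=\mu R)\,,\qquad G=x^2\,\Phi^*\bar G\,.
\end{align}

\begin{lemma}\label{lem:gauss}
With $Z_a=R^{-1}\partial_aY$, one has
\begin{align}\label{normalform}
G=-2\,dx\,dt+G_{ab}\,dy^ady^b\,,\qquad G_{ab}=\epsilon\,\delta_a^\mu\delta_b^\mu+\gamma(Z_a,Z_b)\,.
\end{align}
\end{lemma}

\begin{proof}
The $R$-lines are affinely parametrised geodesics of $\bar G$. They are null, since $\bar G(\partial_R,\partial_R)=\epsilon\mu^2-\epsilon\tau=0$. Therefore $\partial_R\bar G(\partial_R,\partial_a)=\frac12\partial_a\bar G(\partial_R,\partial_R)=0$. Evaluating at $R=R_0$ with \eqref{data} gives
\begin{align}
\bar G(\partial_R,\partial_a)\,dy^a=dU+\epsilon\mu\,dw=(dt-\epsilon\mu R_0\,d\mu)+\epsilon\mu R_0\,d\mu=dt\,.
\end{align}
The components $G_{ab}$ follow directly from \eqref{Phi}.
\end{proof}

\subsection{Estimates uniform in the massless limit}

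We use two weights,
\begin{align}
s=\tau+R^{-1}=\Omega_1^2+\Omega_2\,,\qquad \ell=\tau R^{-\kappa}+\delta^2R^{-1}\,.
\end{align}
For $R\geq R_0$, $0\leq\tau\leq\delta$ and $\delta\leq\frac12$, they satisfy
\begin{align}\label{weights}
s\leq2\delta\,,\qquad sR^{-\kappa}\leq\ell\leq\delta^2s\,,\qquad \ell\leq R^{-\kappa}\,,\qquad \ell\,s^{\kappa-1}\leq2R^{-\kappa}\,.
\end{align}
For a smooth function $f(R,\tau,t,\sigma)$, we write $f=\cO(\phi)$ if
\begin{align}
\big|s^n\,\partial_\tau^n\,\partial_{t,\sigma}^Jf\big|\leq C_{n,J}\,\phi\qquad\text{for all $n$ and all multi-indices $J$}\,.
\end{align}
This notation is compatible with products. Since $s$ decreases with $R$, it also obeys
\begin{align}\label{rules}
\partial_\tau\cO(\phi)=\cO(\phi/s)\,,\qquad \int_{R_0}^R\cO(\phi)\,dR'=\cO\Big(\int_{R_0}^R\phi\,dR'\Big)\,.
\end{align}

\begin{lemma}\label{lem:geodesics}
If $R_0$ is large enough, the geodesics exist and stay in $\cU_\epsilon$ for all $R\geq R_0$. With constants independent of $R_0$,
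\begin{align}\label{crude}
\begin{gathered}
U=t-\tfrac\epsilon2\tau R+\cO(\delta sR)\,,\qquad r=R+\cO(\delta R)\,,\qquad\theta=\sigma+\cO(\delta)\,,\\
\dot r=1+\cO(\delta)\,,\qquad R\,\dot\theta=\cO(\delta)\,.
\end{gathered}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:geodesics}. In \eqref{crude} each $\tau$-derivative costs a factor $1/s$, which is unbounded at the corner. To recover this loss we introduce two classes of smooth functions,
\begin{align}
\cF=\{f=\cO(1)\ :\ R\dot f=\cO(R^{-\kappa})\}\,,\qquad \cF_1=\{b=\cO(s)\ :\ R\dot b=\cO(\ell)\}\,.
\end{align}
In statements about these classes, constants may depend on $R_0$. By \eqref{rules}, the second condition in the definition of $\cF$ implies the first. The class $\cF$ is an algebra, stable under composition with smooth functions defined near the closure of the range. By \eqref{weights}, $\cF_1$ is an ideal in $\cF$. Both classes are stable under $\partial_t$ and $\partial_\sigma$, and $\tau\in\cF_1$.

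\begin{lemma}\label{lem:calculus}
Let $f\in\cF$ and $b\in\cF_1$. Then:
\begin{enumerate}
\item $\partial_\tau f=\cO(s^{\kappa-1})$;
\item $b\,\partial_\tau f\in\cF$;
\item as a function of $(x,\mu,t,\sigma)$, $f$ extends to $x=0$ in the class $C^{0,\kappa}$, and its first derivatives are bounded by $Cx^{\kappa-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Integrate $\partial_\tau\dot f=\cO(R^{-1-\kappa}/s)$ from $R_0$ and use
\begin{align}
\int_0^R\frac{R'^{-\kappa}\,dR'}{1+\tau R'}\leq C\min(R,1/\tau)^{1-\kappa}\leq C's^{\kappa-1}\,.
\end{align}
2) By the first item and \eqref{weights}, $R\partial_R(b\,\partial_\tau f)=\cO(\ell s^{\kappa-1})+\cO(s)\,\cO(R^{-\kappa}/s)=\cO(R^{-\kappa})$.

\noindent 3) We have $|\partial_xf|\leq Cx^{\kappa-1}$, $|\partial_\tau f|\leq C\tau^{\kappa-1}$ and $|\partial_{t,\sigma}f|\leq C$. So $f$ is $\kappa$-H\"older in $(x,\tau,t,\sigma)$, and hence in $(x,\mu,t,\sigma)$. Finally, $|\partial_\mu f|\leq C\mu s^{\kappa-1}\leq Cx^{\kappa-1}$.
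\end{proof}

\begin{lemma}\label{lem:refined}
Along the geodesics,
\begin{align}
r/R\,,\ \ \theta\,,\ \ \partial_\tau\theta\,,\ \ \partial_\tau(U/R)\ \in\ \cF\,,\qquad\qquad U/R\,,\ \ k_{rr}\,,\ \ k_{r\alpha}\ \in\ \cF_1\,,
\end{align}
and all components of $\gamma$ belong to $\cF$.
\end{lemma}

The proof is in Appendix~\ref{app:refined}. The one first derivative missing from this list is $\partial_\tau(r/R)$, which may be unbounded. As we show next, it enters $G$ only multiplied by elements of $\cF_1$.

\subsection{Extension to the face and the corner}

\begin{prop}\label{prop:main}
Let $\gamma$ be admissible of order $\kappa$ and let $R_0$ be large enough. There exist $\mu_0,x_0>0$ such that the following holds on the manifold with corners
\begin{align}
M=[0,\mu_0)_{\Omega_1}\times[0,x_0)_{\Omega_2}\times\mathrm{Int}(I)\times S^{d-1}\,.
\end{align}
\begin{enumerate}
\item On $\Omega_2>0$, the map $\Phi$ is a smooth embedding into $\cU_\epsilon\times[0,\infty)_w$, and $(G,\Omega_1,\Omega_2)$ is a smooth solution of \eqref{system}.
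\item The metric $G$ extends to all of $M$ as a non-degenerate metric of class $C^{0,\kappa}$. Its first derivatives are bounded by $C\,\Omega_2^{\kappa-1}$, so that $G\in W^{1,p}$ for all $p<1/(1-\kappa)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Regularity.} Let $Z_\tau=R^{-1}\partial_\tau Y$, so that $Z_\mu=2\mu Z_\tau$. For $a\in\{\tau,t,\sigma\}$ the frame components of $Z_a$ are
\begin{align}
Z_a^U=\partial_a(U/R)\,,\qquad Z_a^r=\partial_a(r/R)\,,\qquad Z_a^\alpha=(r/R)\,\partial_a\theta^\alpha\,.
\end{align}
By Lemma~\ref{lem:refined}, all of them lie in $\cF$, except possibly $Z^r_\tau$. Write $Z_\tau=Z'+Z_\tau^r\,\partial_r$, where $Z'$ has components in $\cF$.

Let $a,b\in\{t,\sigma\}$. Then $G_{ab}=\gamma(Z_a,Z_b)\in\cF$. Since $\eta_{rr}=\eta_{r\alpha}=0$, we also have
\begin{align}
\gamma(\partial_r,Z_a)=\gamma_{rU}Z_a^U+k_{rr}Z_a^r+k_{r\alpha}Z_a^\alpha\ \in\ \cF_1\,.
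\end{align}
The second item of Lemma~\ref{lem:calculus}, with $f=r/R$, now shows that $\cF$ contains both
\begin{align}
\begin{split}
\gamma(Z_\tau,Z_a)&=\gamma(Z',Z_a)+\gamma(\partial_r,Z_a)\,Z^r_\tau\,,\\
\tau\,\gamma(Z_\tau,Z_\tau)&=\tau\,\gamma(Z',Z')+2\gamma(\partial_r,Z')\,(\tau Z_\tau^r)+(k_{rr}Z^r_\tau)(\tau Z^r_\tau)\,.
\end{split}
\end{align}
The remaining components of \eqref{normalform} are
\begin{align}\label{Gmu}
G_{\mu a}=2\mu\,\gamma(Z_\tau,Z_a)\,,\qquad G_{\mu\mu}=\epsilon+4\tau\,\gamma(Z_\tau,Z_\tau)\,.
\end{align}
The third item of Lemma~\ref{lem:calculus} gives the stated regularity.

\emph{Non-degeneracy.} By \eqref{normalform}, $-\det G$ is the determinant of the $(\mu,\sigma)$-block of $G$. At $\mu=0$, \eqref{Gmu} gives $G_{\mu\mu}=\epsilon$ and $G_{\mu a}=0$, first for $x>0$ and then for $x=0$ by continuity. By \eqref{crude}, the $\sigma$-block is $-q+O(\delta)$ with a constant independent of $R_0$. So for large $R_0$ the metric is non-degenerate on the compact set $\{\mu=0,\ 0\leq x\leq1/R_0,\ t\in I\}$. By continuity it is non-degenerate for $\mu\leq\mu_1$, with some $0<\mu_1\leq\sqrt\delta$. For $x>0$ it follows that $\Phi$ is a local diffeomorphism there, and \eqref{system} holds by Weyl invariance.

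\emph{Injectivity.} Fix $w\geq0$ and put $R_w=\max(R_0,w/\mu_1)$. For $t\in I$ consider the map
\begin{align}
\Psi_t:\ R\sigma\longmapsto r\theta\,,\qquad \tau=w^2/R^2\,,
\end{align}
defined on the exterior $\{R\geq R_w\}$ of a ball in $\mathbb R^d$. At fixed $w$ the Euler vector field is $R\partial_R-2\tau\partial_\tau$. Hence \eqref{crude} gives $|\Psi_t(R\sigma)-R\sigma|\leq C\delta R$ and $|d\Psi_t-\mathrm{id}|\leq C\delta$.

Any two points outside a ball are joined outside it by a path of length at most twice their distance. So $\Psi_t$ is injective for small $\delta$. Its image contains every $\mathbf x$ with $|\mathbf x|\geq2R_w$, by the contraction principle on the ball of radius $|\mathbf x|/2$ about $\mathbf x$.

For such $\mathbf x$, let $U(t,\mathbf x)$ be the value of $U$ at $\Psi_t^{-1}(\mathbf x)$. Since $\Phi$ is a local diffeomorphism, $\partial_tU(t,\mathbf x)\neq0$, so $U(\cdot,\mathbf x)$ is strictly monotone on $I$. Points with $R>4R_w$ have $r\geq2R_w$, and therefore $\Phi$ is injective on them. It remains to take $x_0=1/(4R_0)$ and $\mu_0=\mu_1/4$.
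\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Geometry of the face and the corner}\label{sec:boundary}
%%%%%%%%%%%%%%%%%%%%%%

By Lemma~\ref{lem:refined}, the Cartesian components of $X/R$ belong to $\cF$. Since $\dot X=X/R+R\partial_R(X/R)$, the asymptotic velocity
\begin{align}
v=\lim_{R\to\infty}X/R=\lim_{R\to\infty}\dot X
\end{align}
exists and is continuous on $\cN\cup\cC$. The mass-shell condition gives $\eta(v,v)=-\epsilon\mu^2$.

On compact subsets of $\mu>0$ the weight $s$ is bounded below. Every $f\in\cF$ therefore has a smooth limit on $\cN$, and converges to it at the rate $x^\kappa$ together with all its $y$-derivatives. When we work near $\cN$, the symbol $O(\cdot)$ is locally uniform and includes all $y$-derivatives.

\subsection{The face is Spi/Ti}

Let $h$ be the pullback of $\tilde G$ to $\cN$, and let $\xi=V|_\cN$. Both are smooth.

\begin{prop}\label{prop:face}
The map $X/w$ extends continuously to $\cN$, where it defines a smooth submersion $\pi=v/\mu:\cN\to\cH_\epsilon$. The vector field $\xi$ is tangent to $\cN$ and nowhere zero, and
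\begin{align}
h=\pi^*h_\epsilon\,,\qquad \ker h=\ker d\pi=\mathrm{span}\,\xi\,.
\end{align}
The image of $\pi$ contains all points of $\cH_\epsilon$ with sufficiently large $X^0$.
\end{prop}

\begin{proof}
In Cartesian components $Z_a\to\partial_av$, while $k\to0$. Substitute $v=\mu\pi$ and use $\eta(\pi,\pi)=-\epsilon$. The pullback of $G$ to $\cN$ is then
\begin{align}
\epsilon\,d\mu^2+\eta(dv,dv)=\mu^2\,\eta(d\pi,d\pi)\,,
\end{align}
so $h=\pi^*h_\epsilon$. In particular $h$ has rank at most $d$. Its $(\mu,\sigma)$-block is non-degenerate, so the rank is exactly $d$. Hence $\pi$ is a submersion and $\cN$ is null. The normal $\xi=\mu\grad_Gx\neq0$ is therefore tangent to $\cN$ and spans the kernel.

For the last claim fix $t$. By \eqref{crude}, the spatial part of $\pi$ is $\mu^{-1}(\sigma+O(\delta))$. Around a distant point of $\mathbb R^d$, the image of the sphere $\mu=\mathrm{const}$ has winding number one for small $\mu$ and zero for $\mu=\mu_0/2$. That point is therefore attained.
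\end{proof}

Thus $(\cN,h,\xi)$ is a Carrollian extension of the hyperboloid at infinity, which is the sense in which the face is identified with Spi/Ti in \cite{BGM}. A point of $\cN$ is the endpoint of the unit-speed geodesic $w\mapsto Y(w/\mu)$, and $\pi$ is its asymptotic velocity. The fibre direction is the boundary value of $-\epsilon\,\partial_w$, which shifts the origin of proper time or length.

\subsection{The corner is Scri}

For $w>0$, let $L_w=\{\Omega_1=w\,\Omega_2\}\subset M$. This leaf is a hypersurface with boundary $\cC$.

\begin{prop}\label{prop:corner}
Let $I'\subset\mathrm{Int}(I)$ be a compact interval. For $R_0$ large enough, the following holds for every $w>0$.
\begin{enumerate}
\item On $\cC$ one has $G^{AB}\partial_A\Omega_i\,\partial_B\Omega_j=\lambda_{ij}$.
\item The interior of $L_w$ is embedded in spacetime, and contains all points with $U\in I'$ and $r$ sufficiently large. The metric $\Omega_2^2\,\gamma$ extends to $L_w$ as a non-degenerate $C^{0,\kappa}$ metric.
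\item The functions $U$, $\theta$ and $r\,\Omega_2$ extend continuously to $L_w$. Their boundary values $U_\infty$, $\theta_\infty$ and $\chi>0$ are smooth and independent of $w$. The map $(U_\infty,\theta_\infty)$ embeds $\cC$ in $\mathrm{Scri}=\mathbb R\times S^{d-1}$, and $G$ induces on $\cC$ the metric $-\chi^2\,\theta_\infty^*q$.
\item The tensor $\Omega_1^2\,h$ extends continuously from $\cN$ to $\cC$, with value $\epsilon\,d\Omega_1^2-\chi^2\,\theta_\infty^*q$.
\end{enumerate}
\end{prop}

\begin{proof}
1) At $\mu=0$, \eqref{Gmu} gives $G^{\mu\mu}=\epsilon$ and $G^{\mu x}=0$. Since $\cN$ is null, $G^{xx}$ vanishes on $\cN$, and on $\cC$ by continuity.

2) The pullback of $G$ to the interior of $L_w$ is $\Omega_2^2\gamma$. By the first item, the conormal $d\Omega_1-w\,d\Omega_2$ has squared norm $\epsilon$ on $\cC$, so this pullback is non-degenerate there. By \eqref{crude}, the function $U(t,\mathbf x)$ from the proof of Proposition~\ref{prop:main} equals $t+O(\delta)+O(w^2/|\mathbf x|)$. Its range thus contains $I'$ for large $|\mathbf x|$.

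3) The functions $\theta$ and $r/R$ belong to $\cF$. At $\tau=0$, the first equation of \eqref{hamilton} below gives $\dot U=O(R^{-1-\kappa})$ with all $(t,\sigma)$-derivatives. So $U|_{\tau=0}$ has a smooth limit $U_\infty$. Since $|\partial_\tau U|\leq CR$ and $\tau=w^2/R^2$ on $L_w$, the function $U$ has the same limit along $L_w$. By \eqref{crude}, $(U_\infty,\theta_\infty)$ is $C^1$-close to the identity, and is therefore an embedding. On $\cC$ we have $v=\chi\,(1,\theta_\infty)$, and the induced metric is $\eta(dv,dv)=-\chi^2\theta_\infty^*q$.

4) This follows from the continuity of $G$, formula \eqref{Gmu} and the third item.
\end{proof}

The corner is thus at once a piece of null infinity of $\gamma$ and the conformal boundary of its Spi/Ti. In Examples~\ref{ex:kerr} and \ref{ex:HV} the constant $U_0$ is arbitrary, so any compact piece of future null infinity is obtained, both from Spi and from Ti.

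\subsection{The renormalised Carrollian connection}

Suppose that $\gamma$ has Coulombic curvature, and write $\cE_{ab}$ for the components of $\pi^*\cE$.

\begin{lemma}\label{lem:log}
There exist $\nu'>0$ and a smooth tensor $B_{ab}$ on $\cN$ such that, near $\cN$,
\begin{gather}
\widetilde\Rm_{xaxb}=\frac{\cE_{ab}}{\mu\,x}+O(x^{\nu'-1})\,,\qquad\widetilde\Rm_{xabc}=O(1)\,,\label{curv}\\
\partial_x\tilde G_{ab}=-\frac{2}{\mu}\,\cE_{ab}\log x+B_{ab}+O(x^{\nu'})\,.\label{log}
\end{gather}
\end{lemma}

\begin{proof}
The metric $\tilde G=w^{-2}\bar G$ is Einstein, and its Weyl tensor is $w^{-2}\Rm[\gamma]$. So $\widetilde\Rm$ differs from $w^{-2}\Rm[\gamma]$ by a bounded term quadratic in $\tilde G$. We have $\partial_xY=-R^2\dot Y$, $\partial_aY=RZ_a$ and $\Rm[\gamma]=O(R^{-3})$. This gives the second estimate in \eqref{curv}, as well as
\begin{align}
\widetilde\Rm_{xaxb}=\mu^{-2}R\;\mathcal R_v(v,\partial_av,v,\partial_bv)+O\big(R^{1-\min(\kappa,\nu)}\big)\,.
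\end{align}
Setting $v=\mu\pi$ and using the homogeneity and symmetries of $\mathcal R$ yields the first estimate.

In the form \eqref{normalform}, $\tilde G_{xx}=0$ and $\partial_x\tilde G_{xa}=0$. The Christoffel symbols of the first kind therefore satisfy $\tilde\Gamma_{C,xx}=0$, and the coordinate formula for the curvature reduces to
\begin{align}
\partial_x^2\tilde G_{ab}=-2\,\widetilde\Rm_{xaxb}+2\,\tilde G^{CD}\,\tilde\Gamma_{C,xa}\tilde\Gamma_{D,xb}\,.
\end{align}
Suppose $\partial_x\tilde G=O(x^{\beta-1})$ with $0<\beta<1$, which holds for $\beta=\kappa$. The last term is then $O(x^{2\beta-2})$. If $\beta<1/2$, integration improves $\beta$ to $2\beta$. Decreasing the initial $\beta$ slightly to avoid the value $1/2$, we reach $\beta>1/2$ in finitely many steps. The last term is then integrable, and one more integration gives \eqref{log}.
\end{proof}

\begin{prop}\label{prop:connection}
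If $\gamma$ has Coulombic curvature, the limit
\begin{align}\label{D}
D_a\partial_b=\lim_{x\to0}\Big(\tilde\nabla_a\partial_b-\log u\ \cE_{ab}\,V\Big)
\end{align}
exists and defines a smooth torsion-free connection on $\cN$ with $Dh=0$ and $D\xi=0$. Hence $(\cN,h,\xi,D)$ is strongly Carrollian.
\end{prop}

\begin{proof}
Write $\tilde\nabla_a\partial_b=\tilde\Gamma_{x,ab}\grad_{\tilde G}x+\tilde\Gamma_{c,ab}\grad_{\tilde G}y^c$. The symbols $\tilde\Gamma_{c,ab}$ contain only $y$-derivatives, so they have smooth limits. By \eqref{log}, so does $\tilde\Gamma_{x,ab}-\mu^{-1}\cE_{ab}\log x$. Since $x=\mu u$, we have $\grad_{\tilde G}x=\mu V+O(x)$. The limit \eqref{D} therefore exists, and it is smooth and symmetric in $a,b$.

By \eqref{ambient}, $du(\tilde\nabla_a\partial_b)=\partial_a\partial_bu-\epsilon u\tilde G_{ab}=O(x)$ and $du(V)=O(x^2)$. So the limit is tangent to $\cN$.

Next, $\tilde G(V,\partial_c)=\partial_cu=O(x)$. The subtracted term thus drops out of the limit of the identity $\partial_a\tilde G_{bc}=\tilde G(\tilde\nabla_a\partial_b,\partial_c)+\tilde G(\partial_b,\tilde\nabla_a\partial_c)$. This gives $Dh=0$.

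Finally, \eqref{ambient} gives
\begin{align}
\epsilon u\,\partial_a=\tilde\nabla_aV=(\partial_aV^b)\,\partial_b+V^b\,\tilde\nabla_a\partial_b+\tilde\nabla_a(V^x\partial_x)\,.
\end{align}
Here $V^x=\mu V(u)+uV^\mu=O(x)$, so the last term is $O(x\log x)$. Moreover $V^b=\xi^b+O(x^\kappa)$ and $\cE_{ab}\xi^b=0$. The limit $x\to0$ is therefore $D_a\xi=0$.
\end{proof}

\begin{rem}
If $\cE=0$, no subtraction is needed and $D$ is the restriction of $\tilde\nabla$, as in \cite[Proposition 4.2]{BGM}. In general, replacing $\log u$ by $\log(u/u_0)$ in \eqref{D} shifts $D$ by $\log u_0\ \cE\otimes\xi$. So $\cE$ is an anomaly for the constant rescalings of $\Omega_2$, much as logarithmic terms produce the Weyl anomaly in holographic renormalisation \cite{dHSS}. We have not compared $D$ with the intrinsic connection of \cite{BCH}.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%
\section{Obstructions to higher regularity}\label{sec:obstructions}
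%%%%%%%%%%%%%%%%%%%%%%

\subsection{Mass}

By \eqref{log}, $\tilde G$ fails to be Lipschitz in our coordinates wherever $\cE\neq0$. We now show that no other choice does better. It suffices to consider $\tilde G$, since it is Lipschitz near the face whenever $G$ and $\Omega_1$ are. The results of \cite{S1,S2} concern Lorentzian metrics, whereas the Spi ambient space has two timelike directions, so we give a proof that does not use causality.

\begin{prop}\label{prop:nolip}
Let $\gamma$ have Coulombic curvature, and let $B_0\subset\cN$ be a neighbourhood of a point $y_0$. Let $M'$ be a smooth $(d+2)$-manifold, possibly with boundary or corners, with a non-degenerate locally Lipschitz metric $G'$. Suppose that
\begin{align}
\iota:\big((0,x_2]\times B_0,\ \tilde G\big)\longrightarrow(M',G')
\end{align}
is a smooth isometric immersion, and that $\iota(x,y_0)$ converges in $M'$ as $x\to0$. Then $\cE$ vanishes near $\pi(y_0)$.
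\end{prop}

\begin{proof}
Work in a coordinate ball $Q$ about the limit point. On the image of $\iota$ the metric $G'$ is smooth, and its Christoffel symbols $\Gamma'$ are bounded in $Q$.

The $x$-lines are affinely parametrised geodesics of $\tilde G$. Let $e_A$ be the frame that is parallel along them and equals the coordinate frame at $x=x_2$, so that $e_x=\partial_x$. Since $\tilde\Gamma=O(x^{\kappa-1})$ is integrable, $e_A$ extends continuously to a frame at $x=0$. Let $\omega$ be its connection form, and let $\Lambda$ be the matrix with columns $\Lambda_A=\iota_*e_A$. Wherever $\iota$ takes values in $Q$,
\begin{align}\label{Lambda}
\partial_x\iota=\Lambda_x\,,\qquad\partial_x\Lambda=-\Gamma'(\Lambda_x)\,\Lambda\,,\qquad
\partial_a\Lambda=\Lambda\,\omega_a-\Gamma'(\iota_*\partial_a)\,\Lambda\,.
\end{align}

We first bound $\Lambda$. The curve $\iota(x,y_0)$ is a geodesic, so in $Q$ its Euclidean curvature is bounded by some $C$. Every arc of length $1/C$ then has a chord of length at least $1/(2C)$. As the curve converges, its tail has finite Euclidean length. Gr\"onwall's inequality gives $|\Lambda^{\pm1}|\leq L$ along this tail, for some constant $L$.

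Choose $x_1$ small. Then choose a relatively compact neighbourhood $B$ of $y_0$ such that, at $x=x_1$, it is mapped into the ball $\frac12Q$ with $|\Lambda^{\pm1}|\leq2L$. As long as $\iota$ stays in $Q$ and $|\Lambda^{\pm1}|\leq4L$, the first two equations in \eqref{Lambda} bound $\partial_x\iota$ and $\partial_x\Lambda^{\pm1}$ by constants independent of $x_1$. For small $x_1$ these two conditions therefore persist on $(0,x_1]\times B$. It follows that $\Lambda$ converges uniformly on $B$ to a continuous invertible matrix $\Lambda_0$, and that $\iota_*\partial_a$ is bounded.

Since $\omega_x=0$, the matrix $\partial_x\omega_a$ is the curvature operator of the plane $(\partial_x,\partial_a)$ in the frame $e_A$. By \eqref{curv}, $x\,\partial_x\omega_a$ converges uniformly to a continuous matrix $A_a$, which vanishes exactly where $\cE_{ab}=0$ for all $b$. Hence $\omega_a/\log x\to A_a$ uniformly.

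Integrate the third equation in \eqref{Lambda} over a segment of a $y^a$-line in $B$, at fixed $x$. The left-hand side and the last term give bounded contributions. Dividing by $\log x$ and letting $x\to0$, we obtain $\int\Lambda_0A_a\,dy^a=0$, with no sum over $a$. The segment is arbitrary, so $A_a=0$ on $B$. Since $\pi$ is a submersion, $\cE=0$ near $\pi(y_0)$.
\end{proof}

Combining this with Proposition~\ref{prop:main} and the examples gives the exact H\"older threshold.

\begin{cor}
Let $\gamma$ be a Kerr metric with $m\neq0$ and $\epsilon=\pm1$, or a metric of Example~\ref{ex:HV} with $m\neq0$, $b_0\geq1$ and $\epsilon=1$. For every $\kappa<1$, its ambient solution has a $C^{0,\kappa}$ compactification with face Spi/Ti and corner Scri. The metric $\tilde G$ has no Lipschitz extension at any point of this face, in the sense of Proposition~\ref{prop:nolip}.
\end{cor}

\subsection{Radiation}

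Radiation obstructs smoothness at the corner, whether or not $\cE$ vanishes. The following statement does not use admissibility.

\begin{prop}\label{prop:norad}
Let $(G,\Omega_1,\Omega_2)$ be a solution of \eqref{system} of class $C^3$ up to the face and the corner. On a leaf $L_w$, let $\hat W$ be the Weyl tensor of $\hat\gamma=\Omega_2^2\gamma$, and let $n=\grad_{\hat\gamma}\Omega_2$. Then
\begin{align}
\Omega_2^{-1}\,\hat W(n,\,\cdot\,,\,\cdot\,,n)\longrightarrow0\qquad\text{at }\cC\,.
\end{align}
For $d=3$ this means that the Newman--Penrose coefficients $\Psi_4^0$, $\Psi_3^0$ and $\mathrm{Re}\,\Psi_2^0$ vanish on $\cC$.
\end{prop}

\begin{proof}
Let $W$ be the Weyl tensor of $G$ and $N_i=\grad_G\Omega_i$. The integrability condition of the almost-Einstein equation is
\begin{align}
W(\cdot,\cdot,\cdot,N_i)=\Omega_i\,\mathcal Y\,,
\end{align}
where $\mathcal Y$ is, up to a conventional sign, the Cotton tensor \cite{Curry}. It is continuous by assumption. The symmetry $W_{ABCD}=W_{DCBA}$ gives
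\begin{align}
\Omega_1\,N_2^A\,\mathcal Y_{ABC}=W_{ABCD}N_2^AN_1^D=\Omega_2\,N_1^D\,\mathcal Y_{DCB}\,.
\end{align}
Hence $\mathcal Y(N_2,\cdot,\cdot)$ vanishes on $\cN$, and on $\cC$ by continuity. So $\Omega_2^{-1}W(N_2,\cdot,\cdot,N_2)=\mathcal Y(N_2,\cdot,\cdot)$ tends to zero at $\cC$.

In the interior $W=\Omega_2^2\,\Rm[\gamma]$. This tensor is annihilated by the normal $\partial_w$ to the leaf, and it pulls back to $\hat W$. Since $n$ is the tangential part of $N_2$, the claim follows.
\end{proof}

\appendix

%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the geodesic estimates}\label{app}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Proof of Lemma \ref{lem:geodesics}}\label{app:geodesics}

All constants in this proof are independent of $R_0$.

\paragraph{The inverse metric.} For large $r$, the components of $K=\gamma^{-1}-\eta^{-1}=-\eta^{-1}k\,\gamma^{-1}$ lie in $r^{-\kappa}\cS$. Since $\eta^{-1}(dU,\cdot)=\partial_r$, for an index $\bullet\in\{U,\beta\}$ we have
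\begin{align}
(1+k_{rU})\,K^{U\bullet}=-k_{rr}\gamma^{r\bullet}-k_{r\alpha}\gamma^{\alpha\bullet}\,.
\end{align}
By \eqref{good}, $K^{UU}$ and $K^{U\beta}$ therefore lie in $\jU r^{-1-\kappa}\cS$. The geodesic Hamiltonian is
\begin{align}
H=Ep_r-\tfrac12p_r^2-\tfrac12r^{-2}q^{\alpha\beta}j_\alpha j_\beta+\tfrac12K(p,p)\,.
\end{align}

\paragraph{Rescaled unknowns.} Define $z=(z_1,\dots,z_5)$ by
\begin{align}
\begin{gathered}
U=t-\tfrac\epsilon2\tau R+sR\,z_1\,,\qquad r=R(1+z_2)\,,\qquad\theta=\sigma+z_3\,,\\
E=1+\delta z_4\,,\qquad j=\delta^{-1}R\ell\,z_5\,,
\end{gathered}
\end{align}
with $\sigma$ in a compact subset of a chart. The data \eqref{data} say that $z(R_0)=0$.

Recall that $sR=1+\tau R$. Fix $c_0$ small, depending only on $I$, $U_0$ and the atlas. For $|z|\leq c_0$ and large $R_0$, the point $(U,r,\theta)$ lies in $\cU_\epsilon$, the radius $r$ is comparable to $R$, and $\jU$ is comparable to $sR$.

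For the moment we regard $z$ as an independent variable, and let $\cO$ include all $z$-derivatives. Then $U=\cO(sR)$ and $r=\cO(R)$. By the chain rule, elements of $\cS$ are $\cO(1)$, elements of $r^{-\kappa}\cS$ are $\cO(R^{-\kappa})$, and elements of $\jU r^{-1-\kappa}\cS$ are $\cO(sR^{-\kappa})$. From \eqref{weights},
\begin{align}
j/r=\cO(\delta^{-1}\ell)=\cO(\delta s)\,,\qquad j_\alpha j_\beta/r^2=\cO(\delta^{-2}\ell^2)=\cO(sR^{-\kappa})\,.
\end{align}

\paragraph{The mass shell.} Put $p_r=s\Pi$ with $|\Pi|\leq2$. Every term of $K(p,p)$ contains $K^{UU}$, $p_r$ or $j/r$. So $K(p,p)=\cO(sR^{-\kappa})$, including $\Pi$-derivatives. The equation $H=-\epsilon\tau/2$ reads
\begin{align}
p_r=E-\big(E^2+\epsilon\tau-r^{-2}q^{\alpha\beta}j_\alpha j_\beta+K(p,p)\big)^{1/2}\,.
\end{align}
Equivalently,
\begin{align}
\Pi=\frac{\tau}{s}\,g+\cO(R^{-\kappa})\,,\qquad g=\frac{-\epsilon}{E+\sqrt{E^2+\epsilon\tau}}=-\frac\epsilon2+\cO(\delta)\,.
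\end{align}
For large $R_0$ the right-hand side is a contraction in $\Pi$. It has a unique fixed point in $|\Pi|\leq2$, and this fixed point has $|\Pi|\leq1$. It defines the small root used in the initial data, and by continuity the geodesic stays on this branch. Implicit differentiation gives $\Pi=\cO(1)$, whence $p_r=\tau g+\cO(sR^{-\kappa})$.

\paragraph{The equations of motion.} The bound on $K(p,p)$ also holds for its derivatives along $\jU\partial_U$, $\partial_\alpha$ and $\partial_E$. It holds for the derivative along $r\,\partial/\partial j_\alpha$ as well, by the estimate on $K^{U\alpha}$. The derivative in $p_r$ is $\cO(R^{-\kappa})$. After eliminating $p_r$, Hamilton's equations become
\begin{align}\label{hamilton}
\begin{gathered}
\dot U=\tau g+\cO(sR^{-\kappa})\,,\qquad \dot r=E-\tau g+\cO(R^{-\kappa})\,,\\
\dot\theta^\alpha=-r^{-2}q^{\alpha\beta}j_\beta+\cO(sR^{-1-\kappa})\,,\qquad
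\dot E=\cO(R^{-1-\kappa})\,,\qquad \partial_Rj=\cO(sR^{-\kappa})\,.
\end{gathered}
\end{align}
With all integrals taken from $R_0$ to $R$, they are equivalent to
\begin{align}\label{integral}
\begin{gathered}
z_1=\frac{\tau}{sR}\int\cO(\delta)+\frac1{sR}\int\cO(sR^{-\kappa})\,,\qquad z_2=\frac1R\int\cO(\delta)\,,\qquad z_3=\int\cO\Big(\frac{\ell}{\delta R}\Big)\,,\\
z_4=\frac1\delta\int\cO(R^{-1-\kappa})\,,\qquad z_5=\frac{\delta}{R\ell}\int\cO(sR^{-\kappa})\,.
\end{gathered}
\end{align}
The prefactors satisfy $\tau/(sR)=\cO(1/R)$, $1/s=\cO(1/s)$ and $1/\ell=\cO(1/\ell)$. The last of these uses $s\,\partial_\tau\ell=sR^{-\kappa}\leq\ell$. Direct integration gives
\begin{align}\label{ints}
\int sR^{-\kappa}\leq CR\ell\leq C\delta^2sR\,,\qquad\int\frac\ell R\leq C\delta^3\,,\qquad\int R^{-1-\kappa}\leq C\delta^2\,.
\end{align}
Each term in \eqref{integral} therefore has the form $F_1\int F_2$, where $F_1$ is independent of $z$ and
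\begin{align}\label{structure}
F_1=\cO(\phi_1)\,,\qquad F_2=\cO(\phi_2)\,,\qquad\phi_1\int\phi_2\leq C\delta\,.
\end{align}

\paragraph{Closing the estimates.} As long as $|z|\leq c_0$, \eqref{structure} gives $|z|\leq C\delta$. For small $\delta$ the solution thus exists for all $R\geq R_0$ and obeys this bound. It depends smoothly on the parameters.

Fix a finite $R_1>R_0$. For $N\geq1$, let $A_N$ be the supremum of $|s^n\partial_\tau^n\partial^J_{t,\sigma}z|$ over $n+|J|=N$, over $R_0\leq R\leq R_1$ and over all parameters. It is finite by compactness. Differentiate \eqref{integral} $N$ times, and use $s(R)\leq s(R')$ for $R'\leq R$. A derivative of $z$ of order $N$ appears only in the terms $F_1\int\partial_zF_2\cdot\partial_\tau^n\partial^J_{t,\sigma}z$. Hence \eqref{structure} gives
\begin{align}
A_N\leq C_0\,\delta\,A_N+\delta\,Q_N(A_1,\dots,A_{N-1})\,.
\end{align}
Here $Q_N$ is a polynomial independent of $R_0$ and $R_1$, and $C_0$ is independent of $N$ as well. Take $C_0\delta\leq\frac12$. By induction $A_N\leq C_N\delta$, uniformly in $R_1$.

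Thus $z=\cO(\delta)$. By the chain rule, all the estimates above, and in particular \eqref{hamilton}, hold along the solution. This proves \eqref{crude}. \qed

\subsection{Proof of Lemma \ref{lem:refined}}\label{app:refined}

Constants may now depend on $R_0$. Integrating the last equation in \eqref{hamilton} and its $\tau$-derivative, and using \eqref{ints}, we get
\begin{align}\label{j}
j/R=\cO(\ell)\,,\qquad\partial_\tau j/R=\cO(R^{-\kappa})\,.
\end{align}
Then \eqref{hamilton} and \eqref{weights} give $E,\theta\in\cF$, and hence $g\in\cF$.

\paragraph{The radius.} Put $e=r-R(E-\tau g)$. Since $E-\tau g\in\cF$, we have $\dot e=\cO(R^{-\kappa})$, so $e=\cO(R^{1-\kappa})$. Therefore $R\partial_R(e/R)=\dot e-e/R=\cO(R^{-\kappa})$, and $r/R\in\cF$.

\paragraph{The angles.} We have $R\dot\theta=-f\,j/R+\cO(sR^{-\kappa})$, where $f=(R/r)^2q^{-1}(\theta)\in\cF$. By \eqref{j}, the first item of Lemma~\ref{lem:calculus} and \eqref{weights},
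\begin{align}
R\,\partial_R\partial_\tau\theta=\cO(\ell s^{\kappa-1})+\cO(R^{-\kappa})=\cO(R^{-\kappa})\,.
\end{align}
So $\partial_\tau\theta\in\cF$.

\paragraph{The retarded time.} Put $e'=U-\tau Rg$. Both $\tau R\dot g$ and $\dot e'$ are $\cO(sR^{-\kappa})$. As in \eqref{j}, this gives $e'/R=\cO(\ell)$ and $\partial_\tau e'/R=\cO(R^{-\kappa})$. It follows that $U/R=\tau g+e'/R=\cO(s)$, and that
\begin{align}
R\,\partial_R(U/R)=\tau R\dot g+\dot e'-e'/R
\end{align}
is $\cO(\ell)$, with $\tau$-derivative $\cO(R^{-\kappa})$. So $U/R\in\cF_1$ and $\partial_\tau(U/R)\in\cF$.

\paragraph{The metric components.} By \eqref{hamilton}, $R\dot Y$ is a combination of $\jU\partial_U$, $r\partial_r$ and $\partial_\alpha$ with coefficients $\cO(1)$. Each component of $k$ along the geodesics is therefore $\cO(R^{-\kappa})$, together with its derivative along $R\partial_R$. For $k_{rr}$ and $k_{r\alpha}$ both bounds improve to $\cO(sR^{-\kappa})$, which is $\cO(\ell)$. The components of $\eta$ are constants or $-q_{\alpha\beta}(\theta)$, and so belong to $\cF$. \qed

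\end{document}
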